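\documentclass[a4paper,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of absolute continuity for some piecewise affine hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-parameter families of piecewise affine maps of a planar domain that contract horizontally, expand vertically and expand area. Under a transversality condition, almost every map in the family preserves an absolutely continuous probability measure. This gives a short and elementary proof of a theorem stated by Persson, whose original proof is incomplete.
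\end{abstract}

\section{Introduction}

Pesin \cite{Pesin} constructed Sinai--Bowen--Ruelle (SBR) measures for invertible hyperbolic maps with singularities, and Schmeling and Troubetzkoy \cite{ST} extended the construction to maps whose branches overlap. When such a map expands area, its SBR-measures may have densities. For the fat baker's transformations of Alexander and Yorke \cite{AY}, this is so for almost every parameter, by Solomyak's theorem on Bernoulli convolutions \cite{Sol}. Peres and Solomyak \cite{PSol} gave a simple version of the transversality argument behind that theorem.

In \cite{Persson}, Persson stated a similar result for a class of piecewise affine maps which includes the fat Belykh maps. In this class the admissible itineraries, and their weights, vary with the parameter. His proof applies a transversality estimate to an integral that contains these varying weights. B\'ar\'any and Solomyak noticed that this step is incorrect, and the corrigendum \cite{Corr} leaves the proof incomplete. We know of no later proof.

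The closest result is that of B\'ar\'any, Simon, Solomyak and \'Spiewak \cite{BSSS}, who adapted the method of Peres and Schlag \cite{PSch} to symbolic measures $\mu_t$ that depend on the parameter. They assume that $\mu_t[w]\le e^{c|t-t'|^\theta|w|}\mu_{t'}[w]$ for every word $w$. This fails as soon as a cylinder of positive measure disappears when the parameter moves.

In this article we prove Persson's theorem, under weaker hypotheses. The idea is to treat one scale at a time. At a scale exponentially small in $n$, only the last $n$ symbols of an orbit matter. Up to an error $O(n^{-2})$ in total variation, the itineraries of length $n$ starting from a vertical segment have only polynomially many possible distributions. For each \emph{fixed} distribution, transversality gives an exponentially small bound on the oscillation at that scale, so we can afford to add up the bounds for all of them.

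The proof is self-contained. The invertible lift, the theory of SBR-measures, the stable manifolds and their conditional measures, ergodicity and entropy, all of which are used in \cite{Persson}, are not needed.

Several ingredients are known. Lemma~\ref{lem:trans} is a reformulation of the power series argument of \cite{Sol,PSol}, which also appears in \cite{Persson}. Lemma~\ref{lem:growth} is a growth lemma of the usual kind; compare \cite{LY,ST,Chernov}. Lemma~\ref{lem:fixed} is a simple case of the method of \cite{PSch}. Applying that method scale by scale to varying measures goes back to \cite{BSSS}. Balancing an approximation error against a smoothing estimate is a familiar way to obtain densities in probability \cite{FP,DR}. The reduction to the horizontal marginal was used by F\"arm and Persson \cite{FaP}, for maps whose symbolic measure does not depend on the contraction. What we add is the approximation in total variation by a short list of distributions (Lemma~\ref{lem:net}) and the summation over this list.

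\section{The class of maps}

By a \emph{curve} we mean a compact embedded $C^2$ arc or loop with non-vanishing tangent. Let $K_1,\dots,K_a\subset\R^2$ be disjoint, bounded, non-empty open sets. Put $K=\bigcup\overline{K}_i$, $M=\partial K$ and $U=K\setminus M$. We assume that
\[
 \bigcup_{i=1}^a\partial K_i=N\cup M,
\]
where $N$ and $M$ are finite unions of curves, and the tangents of the curves in $N$ have slope less than a constant $H$ in absolute value. Thus $N$ is a union of finitely many, say $b$, graphs of $H$-Lipschitz functions of $x$, and $U\setminus N=\bigcup K_i$.

The maps $f\colon\bigcup K_i\to K$ of \cite{Persson} are given by two conditions.

\begin{itemize}
\item[(A1)] On $K_i$ we have $f(x,y)=(\lambda_ix+u_i,\ \gamma_iy+v_i)$, where $0<\lambda_i<1<\gamma_i$ and the numbers $u_1,\dots,u_a$ are distinct.

\item[(A2)] For some $\tau\ge1$, the set $N^{(\tau)}=M\cup\bigcup_{l=0}^{\tau}f^{-l}(N)$ is a finite union of curves, at most $D_\tau$ of which pass through any one point, and $\gamma_{\min}^\tau>D_\tau+1$.
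\end{itemize}

The set $N^{(\tau)}$ is the complement in $K$ of the set of points whose iterates up to time $\tau$ are defined and avoid $N\cup M$. The subscripts $\min$ and $\max$ refer to the extreme values over $i$.

Vertical expansion forces $a\ge2$. Note also that $f$ is an open map, so it takes its values in $U$.

\section{The results}

Fix the sets $K_i$, numbers $\lambda_i>0$, $\gamma_i$, $u_i$, $v_i$, and an interval $I=(t_0,t_1)$ with $t_0>0$. For $t\in I$ let
\[
 f_t(x,y)=(t\lambda_ix+u_i,\ \gamma_iy+v_i),\qquad (x,y)\in K_i,
\]
and put
\[
 q=t_1\lambda_{\max},\qquad
 B=\frac{\max_{i,j}\{|u_i-u_j|,|u_i|\}}{\min_{i\ne j}|u_i-u_j|}.
\]

\begin{theorem}\label{the:main}
Suppose that for every $t\in I$ the map $f_t$ takes values in $K$ and satisfies (A1) and (A2), where $\tau$ may depend on $t$. Suppose that
\begin{equation}\label{eq:area}
 t_0\lambda_i\gamma_i>1\quad\text{for all } i,
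\end{equation}
and that for some positive integer $m$,
\begin{equation}\label{eq:T}
 B\sum_{l=1}^\infty|m-l|\,q^l<m.
\end{equation}
Then for almost every $t\in I$, the map $f_t$ has an invariant probability measure which is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

The main theorem of \cite{Persson} is the following special case.

\begin{corollary}\label{cor:persson}
The conclusion of Theorem~\ref{the:main} holds if \eqref{eq:area} and \eqref{eq:T} are replaced by
\[
 \frac{t_0\lambda_{\min}\gamma_{\min}^2}{\gamma_{\max}}>1,\qquad
 q<Q,\qquad B<\frac{1-q}{q-2q^{m+1}},
\]
where $(m,Q)$ is one of the pairs $(2,0.5)$, $(3,0.61)$, $(4,0.68)$.
\end{corollary}

\begin{proof}
The first inequality implies \eqref{eq:area}. Let
\[
 h(s)=\frac{s-2s^{m+1}}{1-s}=\sum_{l=1}^m s^l-\sum_{l>m}s^l .
\]
The polynomial $(1-s)^2h'(s)=1-2(m+1)s^m+2ms^{m+1}$ decreases on $[0,1]$. Its values at $Q$ in the three cases are $0$, $0.014\ldots$ and $0.025\ldots$, so $h'(q)>0$. Since $Bh(q)<1$, we get
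\[
 B\sum_{l\ge1}|m-l|\,q^l=B\bigl(mh(q)-qh'(q)\bigr)<m. \qedhere
\]
\end{proof}

\section{Transversality for power series}

In this section and the next, the hypotheses of Theorem~\ref{the:main} are in force. In particular $q<1$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the family $(f_t)$ and on any subscripts shown. The length of a set $E$ is written $|E|$.

Let $\A=\{1,\dots,a\}$. For a word $w=w_1\dots w_k\in\A^k$, put $\lambda_w=\prod\lambda_{w_l}$, $\gamma_w=\prod\gamma_{w_l}$ and
\[
 \pi_t(w)=\sum_{l=1}^k t^{l-1}\lambda_{w_1}\cdots\lambda_{w_{l-1}}u_{w_l}.
\]
Empty products equal $1$. Since $t\lambda_i\le q<1$, these polynomials in $t$ and their first two derivatives are bounded on $I$, uniformly in $w$.

\begin{lemma}\label{lem:trans}
Let $\omega\ne\omega'$ be words of equal length, with longest common prefix $w\in\A^k$. Put $\Delta(t)=\pi_t(\omega)-\pi_t(\omega')$ and $\Lambda=t_0^k\lambda_w$. Then
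\[
 |t\Delta'(t)-(k+m)\Delta(t)|\ge c\,t^k\lambda_w\ge c\Lambda\quad\text{on } I,
\]
and $|\{t\in I:|\Delta(t)|<r\}|\le Cr/\Lambda$ for every $r>0$.
\end{lemma}

\begin{proof}
Let $i\ne j$ be the letters that follow $w$ in $\omega$ and $\omega'$. Then
\[
 \Delta(t)=(u_i-u_j)\,t^k\lambda_w\Bigl(1+\sum_{l\ge1}b_l(t\lambda_{\max})^l\Bigr),
\]
where each $b_l$ has the form $(\alpha u_{i'}-\alpha'u_{j'})/(u_i-u_j)$ with $\alpha,\alpha'\in[0,1]$. The modulus of this expression is convex in $(\alpha,\alpha')$ and at most $B$ at the corners of the square, so $|b_l|\le B$. Now
\[
 (k+m)\Delta(t)-t\Delta'(t)=(u_i-u_j)\,t^k\lambda_w\Bigl(m+\sum_{l\ge1}(m-l)b_l(t\lambda_{\max})^l\Bigr),
\]
and \eqref{eq:T} gives the first claim.

It follows that $G(t)=t^{-k-m}\Delta(t)$ is monotone on $I$, with $|G'|\ge c\lambda_w$. Since $|\Delta|<r$ implies $|G|<rt_0^{-k-m}$, the second claim follows.
\end{proof}

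\section{Proof of Theorem \ref{the:main}}

The invariant measure will be a limit of averaged iterates of length measure on a vertical segment. We write $g\mu$ for the image of a measure $\mu$ under a map $g$.

\subsection{Notation and growth of segments}

A \emph{segment} is a non-empty set $S=\{x\}\times(y_0,y_1)\subset U$, and $\nu_S$ is length measure on $S$, not normalised. Fix $t$ and write $f=f_t$.

A segment meets $N$ in at most $b$ points. By induction, the points where $f^n$ is undefined cut $S$ into at most $(b+1)^n$ pieces, and $f^n$ maps each piece affinely onto a segment $S_j$. If $1/c_j$ is the expansion on that piece, then
\begin{equation}\label{eq:dec}
 f^n\nu_S=\sum_jc_j\nu_{S_j},\qquad \sum_jc_j|S_j|=|S|.
\end{equation}
Put $Z_n(S)=\sum_jc_j$ and $Z(t)=\sup_{n\ge0,\,S}Z_n(S)$.

\begin{lemma}\label{lem:growth}
$Z(t)<\infty$ for every $t\in I$.
\end{lemma}

\begin{proof}
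The inverse branches of $f$ reduce slopes, so $N^{(\tau)}\cap U$ lies in finitely many graphs of $H$-Lipschitz functions. Hence the curves in (A2) have slope at most $H$ in absolute value at their points in $U$.

We claim that for some $\ell>0$, every segment of length at most $\ell$ meets $N^{(\tau)}$ in at most $D_\tau$ points. Otherwise there are segments converging to a single point $z$, each containing $D_\tau+1$ points of $N^{(\tau)}$. Eventually they meet only the curves through $z$, so one of these curves meets infinitely many of the segments twice. Its tangent at $z$ is then vertical. But this tangent is a limit of tangents at points of $U$, a contradiction.

Any segment $S$ is covered by at most $1+|S|/\ell$ segments of length at most $\ell$. With $\theta=(D_\tau+1)\gamma_{\min}^{-\tau}<1$, this gives
\[
 Z_\tau(S)\le\gamma_{\min}^{-\tau}\bigl(1+D_\tau(1+|S|/\ell)\bigr)\le\theta+|S|/\ell .
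\]
By \eqref{eq:dec},
\[
 Z_{n+\tau}(S)=\sum_jc_jZ_\tau(S_j)\le\theta Z_n(S)+\ell^{-1}\diam K .
\]
Since $Z_n(S)\le(b+1)^\tau$ for $n<\tau$, the lemma follows.
\end{proof}

If $E$ is a Borel set with vertical sections $E_x$, then \eqref{eq:dec} gives
\begin{equation}\label{eq:thin}
 (f_t^n\nu_S)(E)\le Z(t)\sup_x|E_x|.
\end{equation}

The \emph{$n$-itinerary} of a point $z$ is the word $\omega\in\A^n$ with $f_t^{n-l}(z)\in K_{\omega_l}$ for $1\le l\le n$. The most recent symbol thus comes first. Let $p^n_{t,S}$ be the measure on $\A^n$ obtained as the image of $\nu_S$ under the $n$-itinerary. For a measure $p$ on $\A^n$, let $p[w]$ be the mass of the words that begin with $w$.

On the set of points with $k$-itinerary $w$, the map $f_t^k$ is a single affine map into $K$, with vertical expansion $\gamma_w$. The vertical sections of this set therefore have length at most $\gamma_w^{-1}\diam K$. Applying \eqref{eq:thin} at time $n-k$, we obtain
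\begin{equation}\label{eq:cyl}
 p^n_{t,S}[w]\le Z(t)\,\gamma_w^{-1}\diam K,\qquad w\in\A^k,\ 0\le k\le n.
\end{equation}

\subsection{The dependence of itineraries on the parameter}

\begin{lemma}\label{lem:net}
Let $L,n\ge1$, and consider all the measures $p^n_{t,S}$ with $Z(t)\le L$ and $S$ a segment. There is a set $\mathcal P_n$ of at most $Cn^{12}$ of these measures such that each of them is within $\ell^1$-distance $CLn^{-2}$ of a member of $\mathcal P_n$.
\end{lemma}

\begin{proof}
Cut $M$ into finitely many closed arcs, each of which is a Lipschitz graph over an interval of the $x$-axis (a \emph{flat} arc) or of the $y$-axis (a \emph{steep} arc). A segment misses $M$, so it stays on one side of each steep arc over their common range of heights. If that range is empty, assign it the left side.

Let $\delta=n^{-3}$. Sort the pairs $(t,S)$, where $Z(t)\le L$ and $S=\{x\}\times(y_0,y_1)$, according to these sides and to the cube of the $\delta$-grid in $\R^4$ that contains $(t,x,y_0,y_1)$. There are at most $C\delta^{-4}$ classes. We form $\mathcal P_n$ by choosing one pair from each. It remains to compare two pairs $(t,S)$ and $(t',S')$ in the same class.

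Let $R=\max_K|x|$ and $V=1+R\lambda_{\max}/(1-q)$. Let $E$ be the set of points within horizontal distance $V\delta$ of $N$ or of a flat arc. Then $|E_x|\le C\delta$ for all $x$. Discard the heights $y$ that belong to only one of $S$ and $S'$, and those for which $f_t^k(x,y)\in E$ for some $0\le k<n$. By \eqref{eq:thin}, the discarded heights have total length at most $CLn\delta=CLn^{-2}$. So it suffices to show that at any remaining height $y$, the $n$-itinerary of $(x,y)$ under $f_t$ equals that of $(x',y)$ under $f_{t'}$.

Let $(t(s),x(s))$, $0\le s\le1$, move linearly from $(t,x)$ to $(t',x')$. We show by induction on $k<n$ that
\[
 \zeta_k(s)=f_{t(s)}^k(x(s),y)
\]
is a well-defined horizontal path, of speed at most $V\delta$, inside a single $K_i$.

The path $\zeta_0$ has speed at most $\delta$ and starts outside $E$, so it misses $N$ and the flat arcs. It misses the steep arcs by the choice of classes. It therefore lies in a single $K_i$. If the claim holds for $k$ and $k+1<n$, then $\zeta_{k+1}(s)=f_{t(s)}(\zeta_k(s))$ is a horizontal path in $U$, of speed at most $qV\delta+R\lambda_{\max}\delta\le V\delta$. It starts outside $E$, so it misses $N$ and lies in a single $K_i$.
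\end{proof}

\subsection{An estimate for fixed weights}

Let $\phi$ be a smooth even probability density supported in $[-\frac12,\frac12]$, and put
\[
 r_n=q^{n/2},\qquad\phi_n(x)=r_n^{-1}\phi(x/r_n),\qquad\psi_n=\phi_{n+1}-\phi_n .
\]
Then $\psi_n(x)=r_n^{-1}\psi_0(x/r_n)$ and $\int\psi_0=0$. Let $\chi(t)=(t-t_0)(t_1-t)$. By \eqref{eq:area} we can fix $\eta\in(0,1)$ with
\[
 \beta=\min_i\gamma_i(t_0\lambda_i)^{1+2\eta}>1 .
\]

\begin{lemma}\label{lem:fixed}
Let $p$ be a measure on $\A^n$, not depending on $t$, such that $p[w]\le L\gamma_w^{-1}$ for all words $w$ of length $0,\dots,n$. Then
\[
 \int_I\chi(t)\,\|\psi_n*\pi_tp\|_2^2\diff t\le CL^2r_n^\eta .
\]
\end{lemma}

\begin{proof}
Write $r=r_n$. The function $\psi_0*\psi_0$ has integral zero, so it has a primitive $\Psi$ that vanishes outside $(-1,1)$. Expanding the square, the integral in the lemma becomes
\[
 \sum_{\omega,\omega'\in\A^n}p(\omega)p(\omega')\,J(\omega,\omega'),\qquad
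 J(\omega,\omega')=\frac1r\int_I\chi\,\Psi'(\Delta/r)\diff t,
\]
where $\Delta(t)=\pi_t(\omega)-\pi_t(\omega')$. By \eqref{eq:area} we have $\gamma_i^{-1}<q$, so $p(\omega)\le Lq^n=Lr^2$. The total mass of $p$ is at most $L$. Hence the terms with $\omega=\omega'$ contribute at most $CL^2r$.

Let $\omega\ne\omega'$, and let $w$, $k$, $\Lambda$ be as in Lemma~\ref{lem:trans}. The integrand of $J$ vanishes outside $T=\{t\in I:|\Delta(t)|<r\}$, and $|T|\le Cr/\Lambda$. Hence $|J|\le C/\Lambda$.

Suppose next that $r\le\varepsilon\Lambda^2$, where $\varepsilon>0$ is a small constant. Since $\Lambda\le q^k$ and $(k+m)q^k$ is bounded, Lemma~\ref{lem:trans} gives
\[
 |t\Delta'(t)|\ge c\Lambda-\varepsilon(k+m)q^k\Lambda\ge c\Lambda/2\quad\text{on }T.
\]
The set $T$ is a finite union of intervals, and $\chi\Psi(\Delta/r)$ vanishes at their endpoints. Integrating by parts and using $|\Delta''|\le C$, we get
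\[
 |J|=\Bigl|\int_T\Bigl(\frac{\chi}{\Delta'}\Bigr)'\,\Psi(\Delta/r)\diff t\Bigr|
 \le C\Lambda^{-2}|T|\le Cr\Lambda^{-3}.
\]
Thus, whatever the size of $r$,
\[
 |J|\le C\Lambda^{-1}\min\{1,r\Lambda^{-2}\}\le Cr^\eta\Lambda^{-1-2\eta}\le Cr^\eta\gamma_w\beta^{-k}.
\]

The pairs with longest common prefix $w$ have total weight at most $p[w]^2\le L\gamma_w^{-1}p[w]$. So the terms with $\omega\ne\omega'$ contribute at most
\[
 CLr^\eta\sum_{k=0}^{n-1}\beta^{-k}\sum_{w\in\A^k}p[w]\le CL^2r^\eta. \qedhere
\]
\end{proof}

\subsection{The final step}

\emph{The choice of parameters.} Fix an integer $L\ge1$ and take the sets $\mathcal P_n$ from Lemma~\ref{lem:net}. By \eqref{eq:cyl}, Lemma~\ref{lem:fixed} applies to their members, with $L\diam K$ in place of $L$. Therefore
\[
 \int_I\chi(t)\sum_{n\ge1}n^4\sum_{p\in\mathcal P_n}\|\psi_n*\pi_tp\|_2^2\diff t
 \le CL^2\sum_{n\ge1}n^{16}q^{\eta n/2}<\infty ,
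\]
and the integrand is finite almost everywhere. The functions $\psi_n*\pi_tp$ are supported in a common bounded interval. By the Cauchy--Schwarz inequality, for $t$ outside a null set,
\begin{equation}\label{eq:list}
 \|\psi_n*\pi_tp\|_1\le C_{t,L}\,n^{-2}\qquad\text{for all }n\ge1,\ p\in\mathcal P_n .
\end{equation}
Fix $t$ outside the union of these null sets over all $L$. Then fix $L\ge Z(t)$, which is possible by Lemma~\ref{lem:growth}. We show that $f_t$ has the required measure.

\medskip
\emph{The horizontal marginal.} Let $X(x,y)=x$. If $(x,y)$ has $n$-itinerary $\omega$, then
\[
 Xf_t^n(x,y)=\pi_t(\omega)+t^n\lambda_\omega x .
\]
So $Xf_t^n\nu_S$ is obtained from $\pi_tp^n_{t,S}$ by moving the mass of each word a distance at most $Cq^n$. This changes the convolution with $\psi_n$ by at most $Cq^n\|\psi_n'\|_1\le Cr_n$ in $L^1$. Since $\|\psi_n\|_1\le2$, replacing $p^n_{t,S}$ by the nearest member of $\mathcal P_n$ changes it by at most a further $CLn^{-2}$. By \eqref{eq:list},
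\begin{equation}\label{eq:key}
 \|\psi_n*Xf_t^k\nu_S\|_1\le C_{t,L}\,n^{-2}
\end{equation}
for $k=n$ and every segment $S$. Decomposing $f_t^{k-n}\nu_S$ by \eqref{eq:dec} extends \eqref{eq:key} to all $k\ge n$, at the cost of a factor $L$.

Now fix a segment $S$, and let $\mu$ be a weak limit point of
\[
 \mu_j=\frac1j\sum_{k=0}^{j-1}f_t^k\nu_S .
\]
It is a measure on $K$ of mass $|S|>0$. For fixed $n$, the terms with $k<n$ have mass tending to zero, and $\psi_n*X\mu_j\to\psi_n*X\mu$ pointwise along the subsequence. Fatou's lemma and \eqref{eq:key} give
\[
 \|\phi_{n+1}*X\mu-\phi_n*X\mu\|_1\le C_{t,L}\,n^{-2}.
\]
Hence $\phi_n*X\mu$ converges in $L^1$. It also converges weakly to $X\mu$, so $X\mu$ is absolutely continuous.

\medskip
\emph{Absolute continuity and invariance.} By \eqref{eq:dec} we have $\mu_j\le\kappa_j\times\Leb$, where $\kappa_j$ is an atomic measure on $X(K)$ of mass at most $L$. Passing to a further subsequence, we get $\mu\le\kappa\times\Leb$ for a finite measure $\kappa$. Let $E\subset\R^2$ be a Borel set of zero area. Then $Y=\{x:|E_x|>0\}$ has zero length, so
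\[
 \mu(E)\le (X\mu)(Y)+\int_{\R\setminus Y}|E_x|\diff\kappa(x)=0 .
\]
Thus $\mu$ is absolutely continuous.

In particular $\mu(N\cup M)=0$, so $f_t$ is defined and continuous $\mu$-almost everywhere. Therefore $f_t\mu_j\to f_t\mu$ weakly along the subsequence. The total variation of $f_t\mu_j-\mu_j$ is at most $2|S|/j$, so $f_t\mu=\mu$. The measure $\mu/|S|$ proves Theorem~\ref{the:main}. \qed

\section{Application to fat Belykh maps}

For $0<\lambda<1$ and $1<\gamma\le2/(1+|k|)$, the Belykh map of $[-1,1]^2$ is
\[
 (x,y)\mapsto\bigl(\lambda x\pm(1-\lambda),\ \gamma y\mp(\gamma-1)\bigr),
\]
with the upper signs when $y>kx$ and the lower signs when $y<kx$. The next theorem is stated in the arXiv version of \cite{Persson} with $0.61$ in place of $0.649$.

\begin{theorem}
For Lebesgue almost every $(\lambda,\gamma,k)$ as above with $\lambda\gamma>1$ and $\lambda<0.649$, the Belykh map has an absolutely continuous invariant probability measure.
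\end{theorem}

\begin{proof}
Dividing the first coordinate by $1-\lambda$ turns the map into
\[
 (x,y)\mapsto(\lambda x\pm1,\ \gamma y\mp(\gamma-1))
\]
on $R_\lambda=\{|x|\le(1-\lambda)^{-1},\ |y|\le1\}$. The discontinuity line becomes $y=\sigma x$, where $\sigma=k(1-\lambda)$.

Fix $\gamma$ and $\sigma$. The values of $\lambda$ allowed in the theorem form an interval. Let $t_0<t_1$ be two of them, and put $K=R_{t_1}$. For $t\in(t_0,t_1)$, the formula with $\lambda=t$ defines a map $f_t$ of the two pieces of $K$ into $K$, and (A1) holds. The set $N^{(\tau)}$ consists of finitely many line segments, which are horizontal, vertical, or of slope $\sigma(t/\gamma)^l$ with $0\le l\le\tau$. Taking maximal segments gives $D_\tau\le\tau+3$, so (A2) holds for large $\tau$.

Here $\lambda_1=\lambda_2=1$ and $B=1$. Condition \eqref{eq:area} is $t_0\gamma>1$. Condition \eqref{eq:T} holds with $m=4$, because for $q\le0.649$
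\[
 3q+2q^2+q^3+\frac{q^5}{(1-q)^2}<3.998 .
\]
So Theorem~\ref{the:main} applies. Every $f_t$-invariant probability measure is carried by $R_t$, since $f_t$ contracts the distance to $R_t$ by the factor $t$. This proves the claim for each $(\gamma,\sigma)$ and almost every allowed $\lambda$.

The pairs consisting of a parameter and an invariant probability density form a closed subset of the product of the parameter set with $L^1([-1,1]^2)$. The set of good parameters is its projection, so it is analytic and hence Lebesgue measurable. Fubini's theorem in the coordinates $(\lambda,\gamma,\sigma)$ completes the proof.
\end{proof}

\end{document}
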